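\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\gap}{\operatorname{gap}}
\newcommand{\down}{\rightsquigarrow}

\begin{document}
\title[The additivity gap for torus knots]{The failure of additivity of unknotting number is unbounded for torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brittenham and Hermiller proved that $u(K\#\overline K)\leq 2u(K)-1$ when $K$ is the torus knot $T(2,7)$. We show that the saving grows linearly with the braid index $p$. It is at least $\lfloor p/2\rfloor-1$ for every torus knot, and indeed for every Lorenz knot, and it is at least $p-1$ for $T(p,q)$ with $q>3p$. We also give, for each $n\geq1$, prime knots with $u(K)=4n+1$ and $u(K\#\overline K)\leq 6n+2$.
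\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{unknotting number} $u(K)$ of a knot $K$ in $S^3$ counts the crossing changes in a shortest passage from $K$ to the unknot. The summands of a connected sum can be unknotted one at a time, so the \emph{additivity gap}
\[
\gap(K,L)=u(K)+u(L)-u(K\#L)
\]
is never negative. It was long expected to vanish. Brittenham and Hermiller showed that it need not, and soon afterwards found smaller examples. We will use two of their results. Here $\overline K$ is the mirror image of $K$, and $\sigma$ is the signature.

\begin{theorem}[{\cite[Theorem~1.2]{bh25}}]\label{thm:bh7}
The knot $7_1=T(2,7)$ has $u(7_1)=3$ and $u(7_1\#\overline{7_1})\leq5$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{bh26}}]\label{thm:bh5}
The knots $5_1=T(2,5)$ and $8_2$ have unknotting number $2$ and signature $\pm4$. When their signatures are opposite, $u(5_1\#8_2)\leq3$.
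\end{theorem}

These examples have since been extended in two directions. One is to reach more knots. Using Gordian adjacency, in particular Feller's work \cite{fel14}, it was shown in \cite{bh25} that $\gap(K,\overline L)\geq1$ for all positive torus knots $K,L$ other than $T(2,3)$, $T(2,5)$ and $T(3,4)$. Knots $J$ with $\gap(K,J)\geq1$ were then found for $K=4_1$, $T(2,5)$ and $T(3,4)$ in \cite{bh26}; see also \cite{dhjm26,dkt26a}. Most recently Dranowski, Kabkov and Tubbenhauer \cite{dkt26b} found such a $J$ for the trefoil, and hence for every non-trivial positive braid knot. For torus knots, all of these results give a gap of one.

The other direction is to enlarge the gap. Large gaps were obtained in \cite{bh25} from connected sums of many copies of one example. Baader observed (see \cite[Section~4]{bh25}) that adding a clasp to such a sum gives prime examples. For his pretzel knots, the upper bound on $u(K\#\overline K)/2u(K)$ tends to $5/6$.

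Our main theorem shows that large gaps already occur among the torus knots. Let $\Delta^2$ be the positive full twist in the braid group $B_p$, $p\geq2$. Call a knot \emph{$k$-twisted on $p$ strands} if it is the closure of $\Delta^{2k}\beta$ for some positive braid $\beta\in B_p$. Put
\[
r_1(p)=\left\lfloor\frac p2\right\rfloor-1,\qquad
r_2(p)=\left\lfloor\frac{3(p-1)}4\right\rfloor,\qquad
r_3(p)=p-1 .
\]

\begin{theorem}\label{thm:main}
Let $k,k'\in\{1,2,3\}$. If $K$ is $k$-twisted on $p$ strands and $L$ is $k'$-twisted on $p'$ strands, then
\[
u(K\#\overline L)\leq u(K)+u(L)-\min\{r_k(p),\,r_{k'}(p')\}.
\]
In particular, $u(K\#\overline K)\leq 2u(K)-r_k(p)$.
\end{theorem}

The torus knot $T(p,q)$ is the closure of $(\sigma_1\cdots\sigma_{p-1})^q$, and $\Delta^2=(\sigma_1\cdots\sigma_{p-1})^p$. So $T(p,q)$ is $k$-twisted on $p$ strands whenever $q>kp$, and we obtain:

\begin{corollary}\label{cor:torus}
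For coprime $2\leq p<q$,
\[
u\big(T(p,q)\#\overline{T(p,q)}\big)\leq (p-1)(q-1)-
\begin{cases}
\lfloor p/2\rfloor-1 & \text{always},\\
\lfloor 3(p-1)/4\rfloor & \text{if } q>2p,\\
p-1 & \text{if } q>3p.
\end{cases}
\]
\end{corollary}

\noindent The case $(p,q)=(2,7)$ is Theorem \ref{thm:bh7}. To our knowledge, no gap larger than one was previously known for a pair of torus knots.

A non-trivial Lorenz knot of braid index $p$ is $1$-twisted on $p$ strands \cite{bw83,fw87}, and every algebraic knot is a Lorenz knot \cite{bw83}. This gives:

\begin{corollary}\label{cor:lorenz}
If $K$ is a Lorenz knot of braid index $p\geq2$, for instance an algebraic knot, then $\gap(K,\overline K)\geq\lfloor p/2\rfloor-1$.
\end{corollary}

The constants improve if we are free to choose the second summand.

\begin{theorem}\label{thm:partner}
Let $K$ be $1$-twisted on $p$ strands, and let $s=\lfloor 2(p-1)/3\rfloor$. There is a knot $J$ with $u(J)=2s$ and $u(K\#J)\leq u(K)+s$, so that $\gap(K,J)\geq s$. If $K$ is $2$-twisted on $p$ strands, the same holds with $s=p-1$.
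\end{theorem}

Finally, we lower the ratio $5/6$ for the sum of a prime knot and its mirror image to a limiting value of $3/4$. This combines Baader's clasp with Theorem \ref{thm:bh5}.

\begin{theorem}\label{thm:ratio}
For every $n\geq1$ there are infinitely many prime knots $K$ with $u(K)=4n+1$ and $u(K\#\overline K)\leq 6n+2$.
\end{theorem}

All of the savings in this paper come from Theorems \ref{thm:bh7} and \ref{thm:bh5}. The new ingredient in Theorems \ref{thm:main} and \ref{thm:partner} is a way of breaking a single twisted knot into many summands without leaving a minimal unknotting sequence. Our results do not settle the two central open problems: whether $u(K\#L)$ can be less than $u(K)$, and whether every non-trivial knot has a positive gap with some other knot.

Section \ref{sec:proofs} contains the proofs. Section \ref{sec:why} explains the constants and follows one example through the construction. Section \ref{sec:road} describes what remains open.

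\section{Proofs of Theorems \ref{thm:main}, \ref{thm:partner} and \ref{thm:ratio}}\label{sec:proofs}

Write $\sigma_1,\dots,\sigma_{p-1}$ for the standard generators of $B_p$, and regard $B_m$ as the subgroup generated by $\sigma_1,\dots,\sigma_{m-1}$. If a knot $K$ is the closure of a positive word of length $\ell$ on $p$ strands, then
\begin{equation}\label{eq:u}
u(K)=\frac{\ell-p+1}{2}.
\end{equation}
The lower bound is Rudolph's slice--Bennequin inequality \cite{ru93}, which rests on the work of Kronheimer and Mrowka \cite{km93}. The upper bound is classical \cite{bw84,ru83}, and also follows from Lemma \ref{lem:reduce} below.

We use two consequences of \eqref{eq:u}. First, a connected sum of positive braid knots is a positive braid knot, and $u$ is additive on such sums. Second, \emph{deleting a square} $\sigma_i^2$ from a positive word is a single crossing change, and it lowers $u$ by exactly one.

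Write $K\down L$ if $L$ can be reached from $K$ by $u(K)-u(L)$ crossing changes. That is, $L$ equals $K$ or is Gordian adjacent to it. This relation is transitive, and $K\down L$ whenever $L$ is obtained by deleting squares from a positive word for $K$. Among positive braid knots, $K\down L$ implies $K\#M\down L\#M$. See \cite{blss19,fel14} for other adjacencies between positive braid knots.

We also use the following description of connected sums. Suppose that $x\in B_m$ and that $y$ is a word in $\sigma_m,\dots,\sigma_{j-1}$. Then the closure of $xy\in B_j$ is the connected sum of the closure of $x$, on strands $1,\dots,m$, and the closure of $y$, on strands $m,\dots,j$.

The first lemma is a version of the classical unknotting procedure for positive braids in which no strand is removed.

\begin{lemma}\label{lem:reduce}
A positive word in $B_p$ whose closure is a knot can be turned into $\delta=\sigma_1\sigma_2\cdots\sigma_{p-1}$ by braid relations, cyclic permutations and deletions of squares.
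\end{lemma}

\begin{proof}
By the word property for the symmetric group \cite[Theorem~3.3.1]{bb05}, braid relations and deletions of squares turn a positive word into any chosen reduced word for its permutation. Every permutation of $m$ letters has a reduced word $v\,\sigma_{m-1}\sigma_{m-2}\cdots\sigma_i$, where $v\in B_{m-1}$ and the descending run may be empty.

Suppose that our word has the form $w\,\sigma_m\cdots\sigma_{p-1}$, with $w\in B_m$ positive and $m\geq2$. At the start this holds with $m=p$. Replace $w$ by a reduced word as above. The descending run is not empty, since otherwise $\sigma_{m-1}$ would not occur and the closure would not be a knot. The letters $\sigma_{m-2}\cdots\sigma_i$ commute with $\sigma_m\cdots\sigma_{p-1}$, so we can move them to the end of the word, and then cyclically to the front. The word now has the same form with $m-1$ in place of $m$. When $m=1$ it is $\delta$.
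\end{proof}

Define positive words $C_j\in B_j$ by
\[
C_1=1,\qquad C_j=\sigma_{j-1}C_{j-1}\sigma_{j-1}.
\]
In $C_j$, strand $j$ makes one loop around strands $1,\dots,j-1$. It is standard that $C_j$ commutes with $B_{j-1}$, and that $\Delta^2=C_2C_3\cdots C_p$ in $B_p$. Deleting squares from the middle outwards reduces $C_j$ to the empty word.

Fix $k\geq1$, and put $w_1=1$ and
\[
w_j=(C_2^k\sigma_1)(C_3^k\sigma_2)\cdots(C_j^k\sigma_{j-1})\in B_j .
\]
For $j\geq2$ and $n\geq0$, let $W(j,n)$ be the closure of $w_{j-1}C_j^n\sigma_{j-1}\in B_j$, and let $W(1,n)$ be the unknot. The $C_i$ are pure braids, so each $W(j,n)$ is a knot. Since $C_j$ commutes with $w_{j-1}$,
\begin{equation}\label{eq:carry}
\text{the closure of } C_j^{\,c}\,w_j\in B_j \text{ is } W(j,k+c)\qquad(j\geq1,\ c\geq0).
\end{equation}

\begin{lemma}\label{lem:start}
If $K$ is $k$-twisted on $p$ strands, then $K\down W(p,k)$.
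\end{lemma}

\begin{proof}
Let $K$ be the closure of $\Delta^{2k}\beta$. The full twist is pure and central, so the closure of $\beta$ is a knot, and the moves of Lemma \ref{lem:reduce} can be applied to $\beta$ in the presence of $\Delta^{2k}$. They lead to
\[
\Delta^{2k}\delta=C_2^k\cdots C_p^k\,\sigma_1\cdots\sigma_{p-1}.
\]
Moving each $\sigma_i$ to the left past the factors $C_j^k$ with $j\geq i+2$ shows that this braid equals $w_p$.
\end{proof}

The next proposition gives two ways to split off a summand. In both, the loops that are not used are handed down to a remaining strand, where they can contribute to a later summand.

\begin{proposition}\label{prop:split}\
\begin{enumerate}
\item[(a)] If $j\geq2$ and $0\leq a\leq n$, then
\[
W(j,n)\down W(j-1,\,k+n-a)\ \#\ T(2,2a+1).
\]
\item[(b)] If $j\geq3$ and $n\geq1$, then
\[
W(j,n)\down W(j-2,\,2k)\ \#\ T(2,2n+3).
\]
\end{enumerate}
\end{proposition}

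\begin{proof}
In this proof an arrow between words denotes deletion of squares.

(a) Put $t=\sigma_{j-1}$ and $C=C_{j-1}$, so that $C_j=tCt$. Then
\[
C_j^{\,a}\to t^{2a},\qquad\quad
C_j^{\,n-a}\,t=t\,(Ct^2)^{n-a}\to t\,C^{n-a}.
\]
Hence $w_{j-1}C_j^n\,t\to w_{j-1}\,t^{2a+1}C^{n-a}$, which is conjugate to
\[
\big(C^{n-a}w_{j-1}\big)\,t^{2a+1}.
\]
The factor in parentheses lies in $B_{j-1}$. By \eqref{eq:carry}, the closure is $W(j-1,k+n-a)\#T(2,2a+1)$.

(b) Put $s=\sigma_{j-2}$, $t=\sigma_{j-1}$ and $C=C_{j-2}$, so that $C_{j-1}=sCs$ and $C_j=tsCst$. Because $C_j$ commutes with $B_{j-1}$, the knot $W(j,n)$ is the closure of
\[
w_{j-2}\,C_j^n\,\big(C_{j-1}^k\,s\big)\,t .
\]
We delete squares in the two middle factors:
\[
C_j^n\to(ts^2t)^n\to ts^{2n}t,\qquad\quad
C_{j-1}^k\,s=s\,(Cs^2)^k\to s\,C^k .
\]
Since $C$ commutes with $t$, the resulting braid is conjugate to
\[
\big(C^kw_{j-2}\big)\,\big(ts^{2n}tst\big).
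\]
The first factor lies in $B_{j-2}$, and its closure is $W(j-2,2k)$ by \eqref{eq:carry}. The second is a braid on the last three strands. Using $tst=sts$, and writing $\sim$ for conjugacy in this copy of $B_3$, we have
\[
ts^{2n}tst=ts^{2n+1}ts\sim s^{2n+1}tst=s^{2n+2}ts\sim s^{2n+3}t .
\]
Its closure is therefore $T(2,2n+3)$.
\end{proof}

We write $rK$ for the connected sum of $r$ copies of $K$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first claim that a knot $K$ which is $k$-twisted on $p$ strands satisfies
\begin{equation}\label{eq:claim}
K\down r\,T(2,7)\qquad\text{for all } 0\leq r\leq r_k(p).
\end{equation}
Surplus summands can be unknotted at the end, so it is enough to split off $r_k(p)$ copies of $T(2,7)$. By Lemma \ref{lem:start} we may begin with $W(p,k)$.

If $k=3$, part (a) of Proposition \ref{prop:split} with $a=3$ gives
\[
W(j,3)\down W(j-1,3)\#T(2,7).
\]
This can be used $p-1$ times.

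If $k=2$, we apply (b) once and then (a) twice with $a=3$:
\begin{align*}
W(j,2)&\down W(j-2,4)\ \#\ T(2,7)\\
&\down W(j-3,3)\ \#\ 2\,T(2,7)\\
&\down W(j-4,2)\ \#\ 3\,T(2,7).
\end{align*}
We repeat this cycle for as long as the first index stays positive. Write $p-1=4m+e$ with $0\leq e\leq3$. There are $m$ complete cycles, and the last partial cycle gives $0,0,1,2$ further summands for $e=0,1,2,3$ respectively. The total is $\lfloor3(p-1)/4\rfloor$.

If $k=1$, part (a) with $a=0$ gives $W(p,1)\down W(p-1,2)$. For $j\geq3$, part (b) gives
\[
W(j,2)\down W(j-2,2)\#T(2,7).
\]
This can be used $\lfloor(p-2)/2\rfloor$ times, which completes the proof of \eqref{eq:claim}.

Now let $r=\min\{r_k(p),r_{k'}(p')\}$. By \eqref{eq:u}, $u(r\,T(2,7))=3r$. Apply \eqref{eq:claim} to $K$, and its mirror image to $\overline L$. After $(u(K)-3r)+(u(L)-3r)$ crossing changes, $K\#\overline L$ has become $r\,(7_1\#\overline{7_1})$. By Theorem \ref{thm:bh7}, another $5r$ changes unknot it. We have used $u(K)+u(L)-r$ changes in all.
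\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partner}]
We show that $K\down s\,T(2,5)$, again beginning with $W(p,k)$. If $k=2$, the step $W(j,2)\down W(j-1,2)\#T(2,5)$ of part (a) can be used $p-1$ times. If $k=1$, we alternate (b) and (a):
\[
W(j,1)\down W(j-2,2)\ \#\ T(2,5)\down W(j-3,1)\ \#\ 2\,T(2,5).
\]
Every three strands give two summands, and a remainder of two strands gives one more. The total is $\lfloor2(p-1)/3\rfloor$.

Let $J=s\,8_2$, where $8_2$ is mirrored so that its signature is opposite to that of $T(2,5)$. The inequality $|\sigma|\leq2u$ \cite{mu65} gives $u(J)=2s$. After $u(K)-2s$ crossing changes, $K\#J$ has become $s\,(5_1\#8_2)$. By Theorem \ref{thm:bh5}, another $3s$ changes unknot it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
Let $A=5_1$ and $B=8_2$, both mirrored to have signature $4$. These are two-bridge knots. They are therefore the denominator closures of rational tangles whose fractions $a$ and $b$ have denominators $5$ and $17$. Let $X$ be the horizontal sum of $n$ copies of $[a]$ and $n$ copies of $[b]$. The denominator closure of $X$ is the knot $L=nA\#nB$, for which
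\[
\sigma(L)=8n,\qquad u(L)=4n,\qquad \det L=85^n .
\]

For $e\in\mathbb Z$, let $K_e$ be the numerator closure of $X+[1/2]+[e]$. Changing one crossing of the clasp $[1/2]$ turns $K_e$ into $L$, so $K_e$ is a knot. It is a Montesinos knot, whose double branched cover is Seifert fibered over $S^2$ with $2n+1\geq3$ exceptional fibers, and whose determinant is
\[
\det K_e=|N+2e\cdot85^n|,\qquad N=85^n\big(2n(a+b)+1\big);
\]
see \cite[Chapter~12]{bz03}. Note that $N$ is an odd integer. The cover is irreducible, whereas the double branched cover of a composite knot is reducible, by \cite{wa69}. So $K_e$ is prime.

We now choose $e$ so that $\sigma(K_e)=8n+2$. Orient $X$ as it is oriented in $L$; this orientation extends to $K_e$. One arc of the clasp joins the two right ends of $X$. The other joins the two left ends of $X$, after passing through the $e$ half-twists. Replacing $e$ by $e+1$ reverses the second arc and not the first, and so changes the sign of the clasp.

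A crossing change of one sign alters the signature by $0$ or $2$, and one of the opposite sign alters it by $0$ or $-2$ \cite{gi82}. So for all $e$ of one parity, $\sigma(K_e)\in\{8n,8n+2\}$. As $e$ runs over the integers of that parity, $N+2e\cdot85^n$ is constant modulo $4$, and takes infinitely many positive and infinitely many negative values. Hence $\det K_e\equiv3\pmod4$ for infinitely many such $e$, and these give infinitely many different determinants. Every knot satisfies $\det\equiv(-1)^{\sigma/2}\pmod 4$ \cite{mu65}, so for these $e$ we have $\sigma(K_e)=8n+2$.

For any such $K=K_e$,
\[
4n+1=\sigma(K)/2\leq u(K)\leq u(L)+1=4n+1 .
\]
Two crossing changes turn $K\#\overline K$ into
\[
L\#\overline L=n\,(A\#\overline B)\ \#\ n\,(\overline A\#B).
\]
By Theorem \ref{thm:bh5} and its mirror image, each of these $2n$ pairs can be unknotted with three more. Thus $u(K\#\overline K)\leq6n+2$.
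\end{proof}

\section{Where the constants come from}\label{sec:why}

In $W(p,k)$, each of the strands $2,\dots,p$ carries $k$ loops. Count each of these strands and each of these loops as one unit, so that there are $(k+1)(p-1)$ units in all. Proposition \ref{prop:split} produces a copy of $T(2,7)$ from one strand and three loops, or from two strands and two loops. Either way it costs four units. This is why $r_k(p)$ is about $(k+1)(p-1)/4$. A copy of $T(2,5)$ costs three units, which accounts for the constants in Theorem \ref{thm:partner}.

As an example, take $K=T(6,7)=W(6,1)$, with $k=1$ and $u(K)=15$. The construction gives
\begin{align*}
W(6,1)&\down W(5,2) &&\text{(1 square deleted)}\\
&\down W(3,2)\ \#\ T(2,7) &&\text{(6 squares deleted)}\\
&\down T(2,7)\ \#\ T(2,7) &&\text{(2 squares deleted)}.
\end{align*}
By \eqref{eq:u}, the unknotting numbers along the way are $15$, $14$, $8$ and $6$. So $u(K\#\overline K)\leq 9+9+10=28$, while $u(K\#K)=30$.

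A fourth full twist would not help, because every summand uses up a strand. More precisely, the braid index minus one is additive under connected sum \cite{bm90}, so the closure of a $p$-braid has at most $p-1$ non-trivial summands. No sequence of crossing changes that stays among closed braids on at most $p$ strands can therefore improve on $r_3(p)=p-1$ in \eqref{eq:claim}.

\section{The road forward}\label{sec:road}

The gaps in Corollary \ref{cor:torus} are unbounded, but they are small compared with $u(T(p,q))$, which is at least $p(p-1)/2$. They also do not grow at all when $p$ is fixed.

\begin{question}
Is $\gap\big(T(2,q),\overline{T(2,q)}\big)$ unbounded as $q\to\infty$? Is there an infinite family of torus knots $K$ for which $\gap(K,\overline K)$ is at least a fixed positive proportion of $u(K)$?
\end{question}

The limiting ratio $3/4$ in Theorem \ref{thm:ratio} equals the best ratio we know for arbitrary pairs, which is that of the examples in \cite{bh26,dkt26a,dkt26b}. We have not been able to go below it.

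\begin{question}
Are there knots $K$ and $L$ with $u(K\#L)<\frac34\big(u(K)+u(L)\big)$?
\end{question}

A ratio below $1/2$ would give a negative answer to the question, raised in \cite{bh25}, of whether $u(K\#L)\geq\max\{u(K),u(L)\}$ always holds. That question remains open, as does the conjecture of \cite{bh26} that every non-trivial knot $K$ has $\gap(K,J)\geq1$ for some $J$. Progress on either would seem to need a new kind of short unknotting sequence, beyond the two that we have used here.

\end{document}
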